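# Maximal Branching of Solutions of Nearly Integrable Hamiltonian Systems in the Complex Plane of Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rothos and Bountis showed that a non-zero sum of residues makes the solutions of a perturbed 2-degree-of-freedom (d.o.f.) Hamiltonian system infinitely sheeted, to first order in the perturbation parameter $\varepsilon$. We determine the branching of the exact solutions. Suppose that the unperturbed frequency ratio is not constant. Then, for every small fixed $\varepsilon\ne0$ and on an open set of initial data independent of $\varepsilon$, continuation around closed loops approximates *every* local holomorphic canonical transformation. This is the most that a Hamiltonian system can do. It follows that every solution in this set is densely branched and that there is no non-constant single-valued integral, not even a measurable one. We prove the result in any number of degrees of freedom, under a condition on the spectrum of the residues. We verify this condition for connected networks of forced Duffing oscillators, with or without damping.

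## 1 Introduction

Since Kovalevskaya and Painlevé, the branching of solutions in complex time has been regarded as a sign of non-integrability. Kozlov [2] made this precise for perturbations of integrable systems, by showing that branching at first order obstructs single-valued integrals analytic in $\varepsilon$. Ziglin [3] related such branching to the splitting of separatrices. Later methods [4, 5] exclude complete meromorphic integrability through the variational equations of a particular solution.

Rothos and Bountis [1] carried Ziglin's residue criterion from separatrices to the periodic orbits around an elliptic point. They showed that the first-order term of the action gains the same non-zero increment on each turn around a suitable contour. This describes a bounded number of turns as $\varepsilon\to0$, and does not decide how many sheets an exact solution has. Yagasaki [6], and Motonaga and Yagasaki [7], used such contour integrals to prove meromorphic non-integrability near resonant orbits. Gidea and Motonaga [8] recently bounded the number of integrals and symmetries that survive in higher dimensions. In [6–8] the integrals must depend analytically or meromorphically on $\varepsilon$.

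Much wilder behaviour has long been expected. Fournier, Levine and Tabor [9] found recursive clustering of singularities for the Duffing equation, by asymptotic and numerical methods. Kruskal proposed *dense branching* as the mark of non-integrability, and Costin and Kruskal [10] proved it for a class of first-order equations.

The purpose of this paper is to determine the closure of the nonlinear monodromy at fixed $\varepsilon$. We show that the residue condition of [1], together with a twist condition, makes this closure the whole pseudogroup of holomorphic symplectic germs on an open set. Dense branching, ergodicity, and the absence of integrals and symmetries all follow, with no assumption about dependence on $\varepsilon$.

The closest precedents come from holomorphic foliations. Nakai [11], and Loray and Rebelo [12], found flows in the closure of pseudogroups. Belliart [13] proved that generic pseudogroups of biholomorphisms near the identity are dense. Symplectic maps are not generic in this sense. In particular, the contraction used in [12] to recover the domain lost in a commutator cannot occur in a volume-preserving pseudogroup. We replace it by an iteration that combines three known devices: commutators of maps near the identity [14], their use to refine approximations in the Solovay–Kitaev algorithm [15], and the growing truncations of KAM theory. The final passage from vector fields to maps is the usual one of Andersén–Lempert theory [16, 17].

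In section 2, we define the monodromy and list the consequences of its being as large as possible.

In section 3, we prove a density theorem for symplectic maps near the identity.

In section 4, we prove our main theorems and apply them to Duffing oscillators.

In section 5, we add damping, and section 6 contains concluding remarks.

## 2 Monodromy and Residue Integrals

For $z=(q,p)\in\mathbb C^{2n}$ put
$$X_f=(f_p,-f_q),\qquad \{f,g\}=f_q\cdot g_p-f_p\cdot g_q,\qquad [Z,W]=DZ\,W-DW\,Z,$$
so that $[X_f,X_g]=X_{\{f,g\}}$. Consider
$$\dot z=X_H,\qquad H=H_0(z)+\varepsilon H_1(z,t)+O(\varepsilon^2),\tag{2.1}$$
with $\varepsilon$ real. We assume that $H$ is single-valued and holomorphic near $\mathcal D\times\{\varepsilon=0\}$, where $\mathcal D$ is an open set in $(z,t)$-space.

Let $\Gamma$ be a loop in the $t$-plane based at $0$. Continue the solution with initial value $z$ along $\Gamma$, and call its final value $g_\Gamma(z)$. The map $g_\Gamma$ is defined on an open set, and is injective, holomorphic and symplectic. The restrictions of these maps to open sets form the *monodromy pseudogroup* $\mathcal M_\varepsilon$. It is closed under composition and inversion, because loops can be concatenated and reversed.

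Let $\Phi^t$ be the unperturbed flow, and suppose that $g_\Gamma$ is the identity near $z_0$ when $\varepsilon=0$. The variable $(\Phi^t)^{-1}z(t)$ evolves with Hamiltonian $\varepsilon H_1(\Phi^t(\cdot),t)+O(\varepsilon^2)$. Hence, near $z_0$,
$$g_\Gamma=\mathrm{id}+\varepsilon X_{S_\Gamma}+O(\varepsilon^2),\qquad S_\Gamma(z)=\oint_\Gamma H_1(\Phi^t(z),t)\,dt.\tag{2.2}$$

**Definition.** A pseudogroup $\mathcal G$ of holomorphic symplectic maps is *full* on a polydisc $U$ if it has the following property. Let $f_s$, $0\le s\le1$, be a continuous family of holomorphic functions on $U$. Let $K\subset U$ be a compact set whose trajectories under $dz/ds=X_{f_s}$ stay in $U$. Then the time-one map is a uniform limit on $K$ of elements of $\mathcal G$.

**Proposition 2.1.** *Let $\mathcal G$ be full on $U$, and let $m\ge1$.*

(a) *Every holomorphic symplectic germ with source $z\in U$ and target $w\in U$ is, near $z$, a uniform limit of elements of $\mathcal G$.*

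(b) *Given distinct $z_1,\dots,z_m\in U$ and any $w_1,\dots,w_m\in U$, a single element of $\mathcal G$ takes each $z_i$ arbitrarily close to $w_i$.*

(c) *A measurable function on $U^m$ invariant under the diagonal action of $\mathcal G$ is constant almost everywhere.*

(d) *A $\mathcal G$-invariant vector field vanishes on every open subset of $U$ where it is continuous.*

*Proof.* (a) Write the germ as a composition of a translation, a linear symplectic map centred at $z$, and a germ $\psi$ tangent to the identity at $z$. The first two are generated by polynomial Hamiltonians, since $Sp(2n,\mathbb C)$ is connected. The maps $y\mapsto z+(\psi(z+s(y-z))-z)/s$ join the identity to $\psi$. They are generated by Hamiltonians holomorphic on a fixed polydisc about $z$, which we approximate by their Taylor polynomials. Apply the definition to a small closed ball about $z$.

(b) We may take the $w_i$ distinct. The configurations of $m$ distinct points of $U$ form a connected open set, so there is a smooth path $(z_i(s))$ from one configuration to the other. Hermite interpolation gives polynomials $f_s$, continuous in $s$, with $X_{f_s}(z_i(s))=z_i'(s)$.

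(c) We may take the function $F$ bounded. Suppose that injective volume-preserving maps $g_\nu$ converge uniformly to $\psi$. Then $F\circ g_\nu\to F\circ\psi$ locally in $L^1$, as one sees by approximating $F$ by continuous functions. So $F$ is invariant under the diagonal local flows of all polynomial Hamiltonians. Their generators span the real tangent space at each configuration of distinct points. Thus the distributional derivatives of $F$ vanish on a connected open set of full measure.

(d) Apply (a) to $y\mapsto2z-y$. Derivatives converge along with the maps, so the value of the field at $z$ equals its negative. ∎

**Remark 2.1.** Limits of symplectic maps are symplectic, so (a) identifies the closure of $\mathcal G$ on $U$. Now take $\mathcal G=\mathcal M_\varepsilon$.

- By (b), the branches over $t=0$ of *every* solution starting in $U$ are dense in $U$.
- By (c), every single-valued measurable first integral is constant almost everywhere near $U\times\{0\}$. A meromorphic one is therefore constant.
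- Let a meromorphic vector field commute with $\partial_t+X_H$. Its $t$-component is a first integral, hence constant. By (d), the field is a constant multiple of $\partial_t+X_H$.

## 3 A Density Theorem for Symplectic Maps near the Identity

Let $g_{j,\varepsilon}=\mathrm{id}+\varepsilon X_{S_j}+O(\varepsilon^2)$ be a family of holomorphic symplectic maps. Each is defined, for small $\varepsilon$, on a neighbourhood of $z_0$ independent of $\varepsilon$. Let $L$ be the Lie algebra *over $\mathbb R$* generated by the germs $S_j$ and the complex constants. We work over $\mathbb R$ because only integer powers of the maps are available. Our hypothesis is a finite rank condition:

**(R)** Every complex polynomial of degree at most $3$ is the 3-jet at $z_0$ of an element of $L$.

**Theorem 3.1.** *If (R) holds, there are a polydisc $U$ centred at $z_0$ and $\varepsilon_0>0$ such that, for $0<|\varepsilon|<\varepsilon_0$, the pseudogroup generated by finitely many of the $g_{j,\varepsilon}$ is full on $U$.*

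Let $D_r$ be the polydisc of radius $r$ about $0$. We use the maximum norm on $\mathbb C^{2n}$ and write $|\cdot|_r$ for the supremum on $D_r$. Constants $C$ depend only on $n$. We first record some elementary estimates.

**Lemma 3.1.** *Let $0<6s<r\le4$. Let $g_j=\mathrm{id}+Z_j$ be injective and holomorphic on $D_r$, with $|Z_j|_r\le a_j$.*

(i) *If $a=\sum a_j\le s$, then $g_m\cdots g_1$ is defined on $D_{r-2s}$ and differs there from $\mathrm{id}+\sum Z_j$ by at most $a^2/s$.*

(ii) *If $a_1\le s/2$, then $g_1^{-1}$ is defined on $D_{r-2s}$, moves points by at most $a_1$, and differs from $\mathrm{id}-Z_1$ by at most $a_1^2/s$.*

(iii) *If $a_1+a_2\le s/2$, then $g_{12}=(g_2g_1)^{-1}g_1g_2$ is defined on $D_{r-6s}$, and*
$$|g_{12}-\mathrm{id}-[Z_1,Z_2]|_{r-6s}\le Ca_1a_2(a_1+a_2)/s^2 .$$

(iv) *If $g_1$ is symplectic, then $|Z_1-X_f|_{r-s}\le Ca_1^2/s^2$ for some holomorphic $f$.*

*Proof.* Cauchy's estimate gives $\|DZ_j\|\le a_j/s$ on $D_{r-s}$. Part (i) follows because partial products move points by at most $a$. For (ii), the map $y\mapsto z-Z_1(y)$ is a contraction of the closed ball of radius $a_1$ about $z$.

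For (iii), Taylor's formula gives
$$g_1g_2-g_2g_1=[Z_1,Z_2]+O\big(a_1a_2(a_1+a_2)/s^2\big).$$
Apply $(g_2g_1)^{-1}$, whose derivative is $I+O((a_1+a_2)/s)$ on $D_{r-5s}$, to the two points $g_1g_2(z)$ and $g_2g_1(z)$.

For (iv), let $\varpi=dq\wedge dp$. The identity $g_1^*\varpi=\varpi$ reads $d(\iota_{Z_1}\varpi)=-Z_1^*\varpi$, and the right side is $O(a_1^2/s^2)$ on $D_{r-s}$. By the radial homotopy formula, $\iota_{Z_1}\varpi$ differs from an exact form by $O(a_1^2/s^2)$. ∎

Call $\mathfrak m=(z/r)^\alpha$ and $\mathfrak m=i(z/r)^\alpha$, with $|\alpha|\ge1$, the *$r$-monomials*. Fix the exponents
$$\sigma=2n+3,\qquad b=(\sigma+1)(16n+1),\qquad \tau=2n+2\sigma+2b+12 .$$
A pseudogroup $\mathcal G$ of symplectic maps has property $\mathbf P(N,r,\eta)$ if, for every $r$-monomial $\mathfrak m$ of degree at most $N$, some $g\in\mathcal G$ is defined on $D_r$ and satisfies
$$|g-\mathrm{id}-\eta X_{\mathfrak m}|_r\le\eta N^{-\sigma}.\tag{3.1}$$

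The next lemma improves the degree, the accuracy and the step size together, at a small cost in the radius.

**Lemma 3.2.** *There is $N_0=N_0(n)$ with the following property. Let $N\ge N_0$, $1\le r\le2$ and $0<\eta\le N^{-\tau}$. Put*
$$k=\lfloor N/8n\rfloor,\qquad \lambda=N^{-(\sigma+1)/k},\qquad Q=N^{2n+\sigma+4},$$
$$N'=N+k,\qquad r'=\lambda r,\qquad \eta'=Q\eta^2 .$$
*Then $\mathbf P(N,r,\eta)$ implies $\mathbf P(N',r',\eta')$, and $\eta'\le(N')^{-\tau}$.*

*Proof.* Put $M=N+2k$, $s=1/N$ and $\rho=r-8s$. For large $N$ we have
$$(r/\rho)^M\le C,\qquad r'\le\rho-2s,\qquad \lambda^{-N'}\le N^b.\tag{3.2}$$
The second inequality holds because $1-\lambda$ is of order $(\log N)/N$. The third holds because $k\ge N/16n$.

*Step 1: commutators reach degree $M$.* Let $\mathfrak m$ be an $r$-monomial of degree $d\le M$, and put $e=\max(0,d+1-N)$. Some variable occurs in $\mathfrak m$ to a power at least $e$. Indeed, if $e>0$ then $d/2n\ge N/2n\ge2k+1\ge e$.

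Suppose this variable is $q_1$; for a momentum only a sign changes. The $r$-monomials
$$\mathfrak m_1=(q_1/r)^{e+1},\qquad \mathfrak m_2=\mathfrak m\,(p_1/r)(q_1/r)^{-e}$$
have degree at most $N$. They satisfy $\{\mathfrak m_1,\mathfrak m_2\}=c_{\mathfrak m}\mathfrak m$, with $c_{\mathfrak m}$ real and $1/4\le|c_{\mathfrak m}|\le CN^2$.

Let $h_{\mathfrak m}$ be the commutator of the two corresponding maps (3.1). Since $|X_{\mathfrak m_j}|_r\le N$, Lemma 3.1(iii) and Cauchy's estimate give
$$|h_{\mathfrak m}-\mathrm{id}-\eta^2c_{\mathfrak m}X_{\mathfrak m}|_{r-6s}\le C\eta^2N^{2-\sigma}+C\eta^3N^5\le C\eta^2N^{2-\sigma}.$$
In particular, $h_{\mathfrak m}$ moves points by at most $C\eta^2N^3$. By (iv) and (ii) there is a Hamiltonian field $Y_{\mathfrak m}$ such that
$$|h_{\mathfrak m}^{\pm1}-\mathrm{id}\mp\eta^2Y_{\mathfrak m}|_\rho\le C\eta^4N^8,\qquad |Y_{\mathfrak m}|_\rho\le CN^3,\qquad |Y_{\mathfrak m}/c_{\mathfrak m}-X_{\mathfrak m}|_\rho\le CN^{2-\sigma}.\tag{3.3}$$

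*Step 2: removal of the errors up to degree $M$.* Let $V$ be the real span of the $X_{\mathfrak m}$ with $\deg\mathfrak m\le M$. Give it the $\ell^1$ norm $\|\cdot\|$ of this basis. Then $\dim V\le CN^{2n}$, and $|E|_\rho\le2N\|E\|$ for $E\in V$.

For a Hamiltonian field $E$ on $D_\rho$, let $\Pi E\in V$ be obtained by truncating its Hamiltonian at degree $M$. Cauchy's estimates and (3.2) give $\|\Pi E\|\le CN^{2n}|E|_\rho$.

Define a real linear map $\Lambda$ on $V$ by $\Lambda X_{\mathfrak m}=Y_{\mathfrak m}/c_{\mathfrak m}$. By (3.3),
$$|\Lambda E-E|_\rho\le CN^{2-\sigma}\|E\|,\qquad \|\Pi\Lambda E-E\|\le C\|E\|/N .$$
So $\Pi\Lambda$ is invertible on $V$, with inverse of norm at most $2$.

Now let $\mathfrak m$ have degree $d\le N'$. Choose $E\in V$ with $\Pi\Lambda E=X_{\mathfrak m}$ and $\|E\|\le2$. The remainder
$$\Lambda E-X_{\mathfrak m}=(\Lambda E-E)-\Pi(\Lambda E-E)$$
is bounded by $C$ on $D_\rho$ and vanishes to order $M$ at $0$. By the Schwarz lemma and (3.2), it is bounded by $C\lambda^M$ on $D_{r'}$.

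The $r'$-monomial corresponding to $\mathfrak m$ is $\mathfrak m'=\lambda^{-d}\mathfrak m$. Writing $\lambda^{-d}\Lambda E=\sum t_{\mathfrak n}Y_{\mathfrak n}$, we obtain real coefficients with
$$\Big|\sum t_{\mathfrak n}Y_{\mathfrak n}-X_{\mathfrak m'}\Big|_{r'}\le C\lambda^{M-d}\le C\lambda^k=CN^{-\sigma-1},\qquad \sum|t_{\mathfrak n}|\le8N^b.\tag{3.4}$$

*Step 3: integer coefficients.* Round $Qt_{\mathfrak n}$ towards zero to an integer $l_{\mathfrak n}$. Then
$$\Big|\sum(l_{\mathfrak n}/Q-t_{\mathfrak n})Y_{\mathfrak n}\Big|_\rho\le CN^{2n+3}/Q=CN^{-\sigma-1}.\tag{3.5}$$
Let $g$ be the product of the maps $h_{\mathfrak n}^{l_{\mathfrak n}}$, in any order. It has at most $8QN^b$ factors $h_{\mathfrak n}^{\pm1}$. By (3.3) and Lemma 3.1(i), it is defined on $D_{r'}$, and
$$\Big|g-\mathrm{id}-\eta^2\sum l_{\mathfrak n}Y_{\mathfrak n}\Big|_{r'}\le C\eta^4Q^2N^{2b+7}\le C\eta'N^{-\sigma-1}.$$
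Combining this with (3.4) and (3.5) gives, for large $N$,
$$|g-\mathrm{id}-\eta'X_{\mathfrak m'}|_{r'}\le C\eta'N^{-\sigma-1}\le\eta'(N')^{-\sigma}.$$
Finally, $\eta'\le\eta/N\le(2N)^{-\tau}\le (N')^{-\tau}$ once $N\ge2^\tau$. ∎

When the lemma is iterated from $N_0$, the degrees $N_\nu$ grow geometrically. We enlarge $N_0$ so that
$$\sum_\nu\log(1/\lambda_\nu)\le C\sum_\nu\frac{\log N_\nu}{N_\nu}<\log2 .$$
Starting from $r_0=2$, all the radii then stay above $1$.

*Proof of Theorem 3.1.* Take $z_0=0$, and let $\mathcal P_d$ be the space of complex homogeneous polynomials of degree $d$. The algebra $\mathcal P_2\cong\mathfrak{sp}(2n,\mathbb C)$ acts irreducibly on each $\mathcal P_d$. For $d\ge 1$, the real span of $\{\mathcal P_3,\mathcal P_d\}$ is a non-zero complex $\mathcal P_2$-submodule of $\mathcal P_{d+1}$, so it equals $\mathcal P_{d+1}$. By induction on $d$, (R) implies that every homogeneous polynomial is the lowest term of an element of $L$. Hence $L$ realizes all jets of every order.

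For each $2$-monomial $\mathfrak m$ of degree $d\le N_0$, choose $f\in L$ with $N_0$-jet $\mathfrak m$. Pass to the coordinate $w=z/\varrho$, in which our maps remain symplectic. There the field $\varrho^{2-d}X_f$ equals $X_{\mathfrak m}+O(\varrho)$ on $D_4$. Fix $\varrho$ so small that these errors are below $N_0^{-\sigma}/3$, and that the finitely many maps involved are defined on a neighbourhood of $\overline{D_4}$.

Up to a constant, $\varrho^{2-d}f=\sum t_if_i$, where $t_i\in\mathbb R$ and $f_i$ is an iterated bracket of $l_i$ of the $S_j$. By Lemma 3.1(iii), the corresponding iterated commutator is
$$G_i=\mathrm{id}+\varepsilon^{l_i}X_{f_i}+O(\varepsilon^{l_i+1}).$$
Let $\eta$ be small and $|\varepsilon|\le\eta$. By (i) and (ii) with $s=1/4$, the following product is defined on $D_3$:
$$\prod_iG_i^{\lfloor\eta t_i/\varepsilon^{l_i}\rfloor}=\mathrm{id}+\eta\varrho^{2-d}X_f+O(\eta^2)+O(\varepsilon).$$
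The implied constants are independent of $\eta$ and $\varepsilon$. Fix a small $\eta\le N_0^{-\tau}$ and then a small $\varepsilon_0$. We obtain $\mathbf P(N_0,2,\eta)$ for all $0<|\varepsilon|<\varepsilon_0$.

From now on $\varepsilon$ is fixed. Lemma 3.2 gives $\mathbf P(N_\nu,r_\nu,\eta_\nu)$ for all $\nu$, with $N_\nu\to\infty$, $r_\nu>1$ and $\eta_\nu\to0$. So for each monomial $\mathfrak m=w^\alpha$ or $iw^\alpha$ there are elements $g_\nu$ of the pseudogroup and positive numbers $t_\nu\to0$ with
$$(g_\nu-\mathrm{id})/t_\nu\longrightarrow X_{\mathfrak m}\quad\text{uniformly on }D_1.\tag{3.6}$$
By the convergence of Euler's method, $g_\nu^{\lfloor t/t_\nu\rfloor}$ tends to the time-$t$ flow of $X_{\mathfrak m}$. The convergence is uniform on compact sets whose trajectories stay in $D_1$.

The Lie–Trotter product formula now gives the flows of all polynomial Hamiltonians. Any continuous family $f_s$ of holomorphic functions on $D_1$ is a locally uniform limit of polynomial families piecewise constant in $s$. Hence the pseudogroup is full on $U=\{|z|<\varrho\}$. ∎

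**Remark 3.1.** Suppose that each word $g$ in the generators carries a holomorphic function $\Delta_g$, with
$$\Delta_{gh}=\Delta_g\circ h+\Delta_h,\qquad \Delta_{g^{-1}}=-\Delta_g\circ g^{-1}.$$
Then the words in (3.6) satisfy $\Delta_{g_\nu}\to0$ uniformly on $D_1$.

To see this, suppose that $|\Delta_g|_r\le B$ for all the maps (3.1). Such a bound exists at the first stage, since those words are defined on $D_3$. For a commutator,
$$\Delta_{g_{12}}=(\Delta_{g_1}\circ g_2-\Delta_{g_1}\circ g_{12})+(\Delta_{g_2}-\Delta_{g_2}\circ g_1\circ g_{12}),$$
which is at most $CBN^2\eta$ by Cauchy's estimate. The words of Step 3 therefore have $|\Delta_g|_{r'}\le CQN^{b+2}\eta B\le B/2$.

## 4 Maximal Branching of Solutions near Invariant Tori

We now take (2.1) in action–angle variables $(q,p)=(\theta,J)$:
$$H=h(J)+\varepsilon H_1(J,\theta,t)+O(\varepsilon^2).\tag{4.1}$$
Let $z_0$ be the point $J=J_0$, $\theta=\theta_0$, with $(z_0,0)\in\mathcal D$. We make the following assumptions.

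**A1.** The set $\mathcal D$ and the function $H_1$ are $2\pi$-periodic in each $\theta_j$, and $2\pi/\omega_0$-periodic in $t$, with $\omega_0>0$.

**A2.** The frequencies $\omega=h'(J_0)$ and the matrix $A=h''(J_0)$ are real, and $\det A\ne0$. The numbers $\omega_0,\omega_1,\dots,\omega_n$ are rationally independent.

Let $W$ be the component containing $0$ of the set $\{t:(J_0,\theta_0+\omega t,t)\in\mathcal D\}$. Formula (2.2) applies to every loop in $W$ based at $0$.

A closed curve $\gamma$ is a *contour of type $j$*, where $1\le j\le n$, if two conditions hold:

- $\gamma+2\pi m/\omega_j\subset W$ for all integers $m\ge0$.
- The argument of $H_1$ in (4.2) below lies in $\mathcal D$ for all $t\in\gamma$ and all real $(a_0,a)\in\mathbb R\times\mathbb R^n$ with $a_j=0$.

The model is a small circle around a pole of the $j$-th of $n$ uncoupled oscillators. The *residue function* of $\gamma$ is
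$$R_\gamma(a_0,a)=\oint_\gamma H_1(J_0,\theta_0+\omega t+a,\;t+a_0/\omega_0)\,dt=\sum_kc_k\,e^{i(k_0a_0+\dots+k_na_n)},\tag{4.2}$$
where $k$ runs over $\mathbb Z^{n+1}$ with $k_j=0$. Put
$$\nu_k=k_0\omega_0+\dots+k_n\omega_n,\qquad \kappa_k=(k_1,\dots,k_n)-(\nu_k/\omega_j)\,e_j\in\mathbb R^n,\tag{4.3}$$
where $e_j$ is the $j$-th unit vector. We call $\kappa_k$ a *wave vector* if $k\ne0$ and the harmonic $k$ occurs in $\operatorname{Im}R_\gamma$, that is, if $c_k\ne\overline{c_{-k}}$.

**A3.** There is a basis $\kappa^1,\dots,\kappa^n$ of $\mathbb R^n$ made of wave vectors, possibly of different contours, with $\kappa^i\cdot A\kappa^i\ne0$ for all $i$. The graph that joins $i$ to $l$ when $\kappa^i\cdot A\kappa^l\ne0$ is connected.

For $n=1$, A3 says only that $\operatorname{Im}R_\gamma$ is not constant for some contour. Before the main theorems, we show that the translates of these contours supply the rank condition.

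**Proposition 4.1.** *Under A1–A3, the functions $S_\Gamma$, for loops $\Gamma$ in $W$, satisfy (R) at $z_0$.*

*Proof.* Put $u=J-J_0$ and $\vartheta=\theta-\theta_0$. Let $\hat L$ be the set of formal series in $(u,\vartheta)$ each of whose jets is the jet of an element of $L$. It is a real Lie algebra.

*Step 1: the translated contours.* Fix a contour $\gamma$ of type $j$. Write $\omega(J)=h'(J)$ and $T(J)=2\pi/\omega_j(J)$, and define $\nu_k(J)$ and $\kappa_k(J)$ by (4.3). Consider
$$\mathcal R(J,\theta,a_0)=\oint_\gamma H_1(J,\theta+\omega(J)t,\;t+a_0/\omega_0)\,dt .$$
This function is holomorphic for small $u$ and $\vartheta_j$, and for $a_0$ and the other $\vartheta_i$ in a strip about the real axis. It is periodic in the latter variables.

By Cauchy's theorem, $\mathcal R$ is unchanged by the substitution $(\theta,a_0)\mapsto(\theta+\omega(J)s,\,a_0+\omega_0s)$ for small $s$. This determines the dependence of each Fourier coefficient on $\vartheta_j$, and gives
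$$\mathcal R=\sum_kw_k\,e^{ik_0a_0},\qquad w_k=c_k(J)\,e^{i\kappa_k(J)\cdot\vartheta},\qquad c_k(J_0)=c_k .$$
The $w_k$ decay exponentially in $|k|$, uniformly near $z_0$.

Let $\Gamma_m$ go inside $W$ from $0$ to $\gamma+mT(J_0)$, once around this curve, and back. For $z$ near $z_0$ we may move the curve to $\gamma+mT(J)$. Periodicity in $\theta_j$ then gives
$$S_{\Gamma_m}=\sum_kw_k\,e^{im\lambda_k(J)},\qquad \lambda_k(J)=T(J)\nu_k(J).\tag{4.4}$$
By A2, the real numbers $\lambda_k(J_0)$ are distinct modulo $2\pi$. Differentiating $\lambda_k$, we find
$$\mu_k:=\lambda_k(J)-\lambda_k(J_0)=T(J_0)\,\kappa_k\cdot Au+O(|u|^2).\tag{4.5}$$

*Step 2: separation of the harmonics.* Let $\ell$ be a complex linear functional on $d$-jets such that $\operatorname{Re}\ell$ vanishes on $L$. By (4.4), for all $m\ge0$,
$$0=\sum_{l=0}^d\frac{m^l}{l!}\operatorname{Re}\sum_ki^l\,\ell(\mu_k^lw_k)\,e^{im\lambda_k(J_0)}.$$
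For each $l$, the real part is an absolutely convergent trigonometric series in $m$. All of these series have zero coefficients. Otherwise, take the largest $l$ for which this fails and divide by $m^l$. That series tends to $0$ as $m\to\infty$. Its coefficients are its mean values against $e^{-im\lambda_k(J_0)}$, so they vanish, a contradiction.

Since $\lambda_{-k}=-\lambda_k$, the vanishing of the coefficients reads
$$\ell(\mu_k^lw_k)+\overline{\ell(\mu_k^lw_{-k})}=0 .$$
As $d$ and $\ell$ were arbitrary, we conclude that
$$\mu_k^l\,(\beta w_k+\bar\beta w_{-k})\in\hat L\qquad(\beta\in\mathbb C,\ l\ge0).\tag{4.6}$$

*Step 3: one wave vector.* Let $L_l$ be the real space of series $f$, homogeneous of degree $l$ in $u$, such that $f+O(|u|^{l+1})\in\hat L$. Then $\{L_l,L_{l'}\}\subset L_{l+l'-1}$.

Let $\kappa=\kappa_k$ be one of the vectors in A3, and put
$$\psi=\kappa\cdot\vartheta,\qquad v=\kappa\cdot Au,\qquad f_\beta(\psi)=\beta c_ke^{i\psi}+\bar\beta c_{-k}e^{-i\psi}.$$
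By (4.5) and (4.6), $v^lf_\beta\in L_l$ for all $l$ and $\beta$. Since $f_{-i\beta}'=f_\beta$, we have
$$\{f_{-i\beta},\,v^{l+1}f_\beta^{\,e}\}=(l+1)(\kappa\cdot A\kappa)\,v^lf_\beta^{\,e+1}.$$
The factor $\kappa\cdot A\kappa$ is real and non-zero. By induction on $e$, it follows that $v^lP(f_\beta)\in L_l$ for every real polynomial $P$ with $P(0)=0$.

Because $c_k\ne\overline{c_{-k}}$, we can choose $\beta$ so that neither $f_\beta(0)$ nor $f_\beta'(0)=f_{i\beta}(0)$ is real. In particular $f_\beta'(0)\neq0$. A real polynomial vanishing at $0$ can have any prescribed jet at the non-real point $f_\beta(0)$, by interpolation at $f_\beta(0)$, $\overline{f_\beta(0)}$ and $0$. Hence, for all $c\in\mathbb C$ and $l,e\ge0$, the space $L_l$ contains an element
$$v^l\big(c\,\psi^e+O(\psi^{e+1})\big).\tag{4.7}$$

*Step 4: all wave vectors.* Order monomials lexicographically by their pair of degrees in $(u,\vartheta)$. Let $\mathfrak g$ be the real span of the lowest bihomogeneous parts of the elements of $\hat L$. It is a Lie algebra, because the bracket lowers both degrees by one.

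By (4.7), $\mathfrak g$ contains $\mathbb C[\psi_i,v_i]$, where $\psi_i=\kappa^i\cdot\vartheta$ and $v_i=\kappa^i\cdot Au$. These complex subspaces generate a complex Lie algebra $\mathfrak g'\subset\mathfrak g$. We show that $\mathfrak g'$ contains every polynomial.

Let $Z$ be the closed set of linear forms whose squares lie in $\mathfrak g'$. Suppose that $Z$ contains a complex subspace $E$ and a form $y$ with $\{y,E\}\ne0$. For $x\in E$ with $\{y,x\}\ne0$, the identity $\{y^2,x^2\}=4\{y,x\}\,xy$ shows that $x+\mathbb Cy\subset Z$. Such $x$ are dense in $E$, so $E+\mathbb Cy\subset Z$.

The forms $\psi_i,v_i$ lie in $Z$ and span all linear forms. Moreover, $\{\psi_i,v_l\}=\kappa^i\cdot A\kappa^l$. By A3 we can adjoin these forms one at a time, so $Z$ contains every linear form.

Thus $\mathfrak g'\supset\mathcal P_2$. As $\mathfrak g'$ also contains $v_1^d$, irreducibility gives $\mathfrak g'\supset\mathcal P_d$ for every $d$. Every bihomogeneous polynomial is therefore the lowest part of an element of $\hat L$. Descending induction over the finitely many bidegrees of total degree at most $3$ gives (R). ∎

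Combining (2.2), Proposition 4.1 and Theorem 3.1, we obtain our first main theorem.

**Theorem 4.1.** *Under A1–A3 there are a polydisc $U$ centred at $z_0$ and $\varepsilon_0>0$ such that, for every $0<|\varepsilon|<\varepsilon_0$, the monodromy pseudogroup of (4.1) is full on $U$. In particular:*

(i) *its closure on $U$ consists of all holomorphic symplectic germs;*

(ii) *any finite number of distinct solutions starting in $U$ can be continued along one common loop to values arbitrarily close to prescribed points of $U$;*

(iii) *every single-valued measurable first integral is constant almost everywhere near $U\times\{0\}$, and every meromorphic symmetry is there a constant multiple of $\partial_t+X_H$.*

We now turn to the autonomous 2 d.o.f. systems of [1],
$$\mathcal H=F(x)+G(I)+\varepsilon\mathcal H_1(x,I,\phi),\qquad x\in\mathbb R^2,\tag{4.8}$$
which are real analytic and $2\pi$-periodic in $\phi$. Let $q(t)$ be a non-constant periodic solution of the $F$ system. Let $\Omega=G'(I_*)\ne0$ and $E=F(q)+G(I_*)$. Assume the following.

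**B1.** The solution $q$ and its neighbouring periodic solutions are meromorphic in $t\in\mathbb C$. There is a closed curve $\gamma$ through $0$, avoiding the poles of $q$, such that $\mathcal H$ is single-valued and holomorphic near the set
$$\{(q(t),I_*,\Omega t+\bar\phi):t\in\mathbb R\cup\gamma,\ \bar\phi\in\mathbb R\}.$$

**B2.** The ratio of the two frequencies is not constant on the nearby unperturbed tori of energy $E$.

**B3.** For some real $\bar\phi$,
$$\oint_\gamma\partial_\phi\mathcal H_1(q(t),I_*,\Omega t+\bar\phi)\,dt\ne0.$$

Condition B3 is the residue condition of [1].

**Theorem 4.2.** *Under B1–B3 there are open sets $U\subset\mathbb C^2$ arbitrarily close to $q(0)$ with the following properties. For every sufficiently small $\varepsilon\ne0$, regard $U$ as part of the section $\{\mathcal H=E,\ \phi=0\}$. Then:*

(i) *the monodromy of the isoenergetically reduced system, with time $\phi$, is full on $U$;*

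(ii) *every complex trajectory through $U$ is dense in a neighbourhood of $U$ in the complex level $\mathcal H=E$, and every single-valued measurable integral on that level is constant almost everywhere in this neighbourhood;*

(iii) *every exact solution starting in $U$ is infinitely sheeted in the original time $t$.*

*Proof.* Introduce action–angle variables $x=\xi(J,\theta)$ for $F$, with $q(0)=\xi(J_*,0)$. By analytic dependence on initial data, $\xi$ continues to a symplectic map along the curves of B1, for complex $J$ near $J_*$. It is single-valued for real $J$ by B1, and hence for all these $J$.

Solving $\mathcal H=E$ for $-I$ gives a reduced Hamiltonian of the form (4.1), with time $\phi$ and $\omega_0=1$:
$$F(J)+G(-h(J))=E,\qquad H_1=\mathcal H_1/G'(-h(J)).$$
Here $h'$ is the ratio of the frequencies.

The set in B1 is compact modulo the periods. So $\Omega\gamma$ is a contour of type 1 at every point $(J_0,\theta_0)$ near $(J_*,0)$ with $J_0$ real. Its translates are joined to $0$ along the real axis. At $(J_*,0)$ its residue function is
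$$R(a_0)=\oint_\gamma\mathcal H_1(q(t),I_*,\Omega t+a_0)\,dt .$$
By B3, $c_k\ne0$ for some $k\ne0$. By B2, we can choose a real $J_0$ near $J_*$ with $h'(J_0)$ irrational, $h''(J_0)\ne0$ and $c_k(J_0)\ne0$.

Replacing $\theta_0=0$ by $\theta_0=iy$ multiplies $c_{\pm k}$ by $e^{\mp\kappa_ky}$, and $\kappa_k\ne0$. Hence $c_k\ne\overline{c_{-k}}$ for all small real $y$, with at most one exception. Now A1–A3 hold, and Theorem 4.1 gives (i). Part (ii) follows from Proposition 2.1 in a flow box around $U$.

For (iii), attach to each loop $\Gamma$ in the $\phi$-plane the elapsed time
$$\Delta_\Gamma(z)=\int_\Gamma\frac{d\phi}{\partial_I\mathcal H},$$
computed along the exact solution. Remark 3.1 applies to these functions. Take the maps $g_\nu$ of (3.6) for a linear monomial. For each $z\in U$ and large $\nu$,
$$g_\nu(z)\ne z,\qquad g_\nu(z)\to z,\qquad \Delta_{g_\nu}(z)\to0 .$$
The solution starting at $z$ has a branch that passes through $g_\nu(z)$ at time $\Delta_{g_\nu}(z)$. Continue this branch along the short segment to $t=0$. In a flow box around $z$, distinct points of the section lie on distinct local orbits. So these branches take infinitely many values at $t=0$. ∎

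**Remark 4.1.** The twist condition cannot be dropped. The Hamiltonian $J+\varepsilon\cos t/(2-\cos\theta)$ has a non-constant residue function, yet it conserves $e^{i(\theta-t)}$.

**Remark 4.2.** In B1 we ask that the Hamiltonian itself be single-valued near the contour, for all real phases. In [1] single-valuedness is asked only of two derivatives along the unperturbed solution. Our form of the assumption lets us compose exact monodromy maps, and it is automatic when $\mathcal H$ is entire. Double periodicity of $q$ is not needed. When $G(I)=\Omega I$ and $\mathcal H_1$ is independent of $I$, we have $\phi=\Omega t$, and (i) describes the branching in $t$ itself.

We illustrate Theorem 4.1 with a network of Duffing oscillators,
$$\ddot x_j+x_j+x_j^3=\varepsilon\Big(\sum_{i\ne j}b_{ij}x_i+f_j\cos\omega_0t\Big),\qquad j=1,\dots,n.\tag{4.9}$$
The coefficients are real, $b_{ij}=b_{ji}$, and $\omega_0>0$. We assume that the graph of the non-zero $b_{ij}$ is connected and that at least one $f_j$ is non-zero. The case $n=1$ is the example of [1].

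**Proposition 4.2.** *Almost every real initial condition has a complex neighbourhood on which the monodromy of (4.9) is full for all sufficiently small $\varepsilon\ne0$.*

*Proof.* The unperturbed solutions are the time translates of
$$x(t)=\sqrt2\,\mathsf k\,\alpha\,\operatorname{cn}(\alpha t,\mathsf k),\qquad \alpha=(1-2\mathsf k^2)^{-1/2},\qquad 0<\mathsf k^2<\tfrac12 .$$
Put $y=K'(\mathsf k)/\alpha$, where $K'$ is the complementary complete elliptic integral. The poles of $x$ are simple, with residues $\pm i\sqrt2$. They lie on the lines where $\operatorname{Im}t$ is an odd multiple of $y$. The purely imaginary periods are the multiples of $4iy$.

At amplitude $a$, the real period is
$$4\int_0^{\pi/2}\Big(1+\tfrac12a^2(1+\sin^2s)\Big)^{-1/2}ds,$$
whose derivative in $a$ is negative. So $A$ is diagonal and positive. Also, $y$ is a non-constant analytic function of the action, since $y\to\infty$ as $\mathsf k\to0$. Hence, for almost every real $J_0$, A2 holds and $y_j/y_i\notin\mathbb Z$ whenever $i\ne j$. Fix such a $J_0$ and any real $\theta_0$.

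Let $t_j$ be a pole of $x_j$ with $\operatorname{Im}t_j=y_j$. A small circle around $t_j$ avoids the lines of poles of the other oscillators, so it is a contour of type $j$. Since
$$H_1=-\sum_{i<l}b_{il}x_ix_l-\cos\omega_0t\,\sum_if_ix_i,$$
the residue function of this circle is
$$R=\pm2\sqrt2\,\pi\Big(\sum_{i\ne j}b_{ij}\,x_i(t_j+a_i/\omega_i)+f_j\cos(\omega_0t_j+a_0)\Big).$$

The imaginary part of the cosine is not constant in $a_0$. So if $f_j\ne0$, a multiple of $e_j$ is a wave vector.

The imaginary part of $x_i$ on the line $\operatorname{Im}t=y_j$ is not constant either. It changes sign after half a real period, so a constant value would be $0$. Reflection in this line and in the real axis would then make $2iy_j$ a period of $x_i$, which we have excluded. So if $b_{ij}\ne0$, a multiple of $e_i/\omega_i-e_j/\omega_j$ is a wave vector.

Take one forced oscillator and the edges of a spanning tree. The corresponding $n$ wave vectors form a basis. Since $A$ is positive and diagonal, each has $\kappa\cdot A\kappa>0$, and two of them have non-zero product whenever they share a vertex. Thus A3 holds. ∎

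## 5 The Case of Damped Oscillators

We now add a damping term $\varepsilon\delta\dot x_j$, with $\delta$ real, to the left side of each equation (4.9).

**Proposition 5.1.** *Proposition 4.2 holds for the damped network, for every $\delta$.*

*Proof.* Put $p=e^{\varepsilon\delta t}\dot x$ and $V=\sum(x_j^2/2+x_j^4/4)$. The damped equations have the Caldirola–Kanai Hamiltonian
$$H=\tfrac12e^{-\varepsilon\delta t}\sum p_j^2+e^{\varepsilon\delta t}\big(V(x)+\varepsilon H_1(x,t)\big).\tag{5.1}$$
At $t=0$ we have $p=\dot x$. So the monodromy maps are symplectic in $(x,\dot x)$, although the flow is not.

The Hamiltonian (5.1) is not periodic in $t$, but Theorem 3.1 does not require periodicity. Its first-order term is
$$H_1+\delta t\sum_i(E_i-p_i^2),$$
where the $E_i$ are the unperturbed energies. Near a pole $t_*$, with $s=t-t_*$, the unperturbed equation gives
$$x_j=\pm i\sqrt2\,\Big(\frac1s+\frac s6+O(s^3)\Big),\qquad \dot x_j^2=-\frac2{s^4}+\frac2{3s^2}+O(1).$$
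The residue of $t\dot x_j^2$ is therefore $2/3$, whatever the solution. So damping changes each function $S_{\Gamma_m}$ used above only by a constant. Condition (R) still holds, and Theorem 3.1 applies. ∎

For general dissipative perturbations the monodromy need not be symplectic, and Theorem 3.1 does not apply to them.

## 6 Conclusions

We have shown that the residues which make the first-order terms multivalued also determine the branching of the exact solutions. With a twist condition, and a spanning condition in higher dimensions, they force the monodromy to be dense among all local canonical transformations. This holds at each small non-zero $\varepsilon$.

Compared with [1], infinite branching to order $\varepsilon$ becomes exact and dense branching of every solution in an open set. Compared with [2, 6, 7], no dependence of the integrals on $\varepsilon$ is assumed, and even measurable integrals are excluded. The results apply in any number of degrees of freedom and include linearly damped Duffing networks.

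The conclusions are local in the initial data and concern complex time. They do not assert chaos in real time, and we have not used or extended the statement on real subharmonic bifurcations in [1].
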